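\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Hone}{\boldsymbol{H}_{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Topology of closed surfaces with bounded $p$-mean curvature]
{The topology of closed $C^{1}$ smooth surfaces with bounded $p$-mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed $C^{2}$ smooth surface with bounded $p$-mean curvature in a
pseudohermitian $3$-manifold has genus at most one. Cheng, Hwang, Malchiodi
and Yang asked whether the genus can be larger for $C^{1}$ smooth surfaces. We
show that no topological restriction survives. In any pseudohermitian
$3$-manifold, every isotopy class of closed oriented surfaces contains a
$C^{1,1}$ smooth surface with bounded $p$-mean curvature. It also contains a
$C^{1}$ smooth surface that is $p$-minimal for a uniformly close contact form.
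In the Heisenberg group these surfaces can be made locally minimizing, and a
domain is isotopic to a $C^{1,1}$ smooth domain with positive $p$-mean
curvature if and only if it is a handlebody.
\end{abstract}

\maketitle

\begin{center}
{\Large Table of Contents}
\end{center}

1. Introduction and statement of the results

2. The first variation across a singular graph

3. Surfaces with a prescribed singular set

4. Closed surfaces: proofs of Theorem A, Theorem B and Theorem C

5. Domains with positive $p$-mean curvature: proof of Theorem D

\section{Introduction and statement of the results}

The singular set of a surface in a contact $3$-manifold consists of the points
where the surface is tangent to the contact plane. If the surface is $C^{2}$
smooth and has bounded $p$-mean curvature, this set is made of isolated points
and curves, and none of them has negative index. Hence a closed connected
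surface of this kind has genus at most one (Theorem E in \cite{CHMY1}; see
also \cite{Ga}). The same description of the singular set underlies the
classification by Ritor\'{e} and Rosales \cite{RR} of the closed $C^{2}$
smooth surfaces with constant $p$-mean curvature in the Heisenberg group
$\Hone$.

However, minimizers of the $p$-area need not be $C^{2}$ smooth (\cite{CHY1},
\cite{Ri}). This led to a theory of $C^{1}$ smooth weak solutions, developed
for the nonsingular part in \cite{CHY2}, \cite{GR} and for the singular set in
\cite{CHMY2}. For a graph over a planar domain, it is shown in \cite{CHMY2}
that a compact component of the singular set still has index one. The
introduction of that paper ends with the question whether a closed $C^{1}$
smooth surface with bounded $p$-mean curvature can have genus at least two. In
this paper we answer the question, and we determine which isotopy classes
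occur.

Let $(M,J,\Theta )$ be a smooth pseudohermitian $3$-manifold. We write
$\xi =\ker \Theta $ for the contact bundle,
$G=\frac{1}{2}d\Theta (\cdot ,J\cdot )$ for the Levi metric, and
$dV=\frac{1}{2}\Theta \wedge d\Theta $ for the volume form. Surfaces are
embedded and cooriented. If $\Sigma =\{\psi =0\}$ locally, cooriented by
$d\psi $, then its singular set is $S=\Sigma \cap \{\nabla _{b}\psi =0\}$. The
Legendrian normal, the $p$-area and the $p$-mean curvature are
\begin{equation}
\nu =\frac{\nabla _{b}\psi }{|\nabla _{b}\psi |},\qquad
A(\Sigma )=\int_{\Sigma \setminus S}\iota _{\nu }dV,\qquad H=\dv\nu .
\label{1.1}
\end{equation}
The boundary of a domain is cooriented outwards. We say that a closed $C^{1}$
smooth surface $\Sigma $ has \emph{$p$-mean curvature}
$H\in L^{\infty }(\Sigma )$ if $S$ has measure zero and
\begin{equation}
\frac{d}{d\varepsilon }\Big|_{\varepsilon =0}A(\Phi _{\varepsilon }(\Sigma ))
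=\int_{\Sigma }H\,\iota _{X}dV  \label{1.2}
\end{equation}
for every smooth vector field $X$ with flow $\Phi _{\varepsilon }$. The field
$X$ need not vanish on $S$, so no curvature is allowed to concentrate there.

In $\Hone=\R^{3}$ we have $\Theta =dt+xdy-ydx$. For a graph, defined by
$\psi =u(x,y)-t$, condition (\ref{1.2}) gives the equation
\begin{equation}
\dv\frac{\nabla u+\vec{F}}{|\nabla u+\vec{F}|}=H,\qquad \vec{F}=(-y,x),
\label{1.3}
\end{equation}
in the weak sense used in \cite{CHY1} and \cite{CHMY2}.

\medskip

\textbf{Theorem A.} \emph{Let $\Sigma _{0}$ be a closed smooth surface in a
pseudohermitian $3$-manifold, and let $U$ be a neighborhood of $\Sigma _{0}$.
Then $\Sigma _{0}$ is isotopic in $U$ to a $C^{1,1}$ smooth surface with
bounded $p$-mean curvature. The singular set of this surface is a finite
Legendrian graph, near which $H=0$.}

\medskip

So every genus occurs in every pseudohermitian $3$-manifold, $\Hone$ included,
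and the surface may be knotted in any way. By \cite{CHMY1}, the regularity
cannot be improved to $C^{2}$. Next we prescribe the curvature.

\medskip

\textbf{Theorem B.} \emph{Let $\Sigma _{0}$ and $U$ be as in Theorem A, and
let $h\in C^{\infty }(M)$. Then $\Sigma _{0}$ is isotopic in $U$ to a $C^{1}$
smooth surface $\Sigma $ with the following properties.}

\emph{(a) The singular set $S$ is a finite Legendrian graph, and
$\Sigma \setminus S$ is $C^{\infty }$ smooth. The surface has bounded $p$-mean
curvature, equal to $h$ near $S$.}

\emph{(b) For every $\varepsilon >0$ there is $\phi \in C_{0}^{\infty }(U)$
with $|\phi |<\varepsilon $ such that $\Sigma $ has $p$-mean curvature $h$
everywhere with respect to $(J,e^{2\phi }\Theta )$.}

\medskip

Taking $h=0$, we see that the genus bound fails even for $p$-minimal surfaces,
and that it fails for every CR structure. It is not restored by assuming that
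the surface is locally minimizing. We mark the quantities defined by
$e^{2\phi }\Theta $ with a hat.

\medskip

\textbf{Theorem C.} \emph{Let $\Omega _{0}\subset \Hone$ be a bounded domain
with smooth boundary, let $h\in \R$, and let $\varepsilon >0$. Then there are a
$C^{1}$ smooth domain $\Omega $ isotopic to $\Omega _{0}$, a function
$\phi \in C_{0}^{\infty }(\Hone)$ with $|\phi |<\varepsilon $, and a
neighborhood $U$ of $\partial \Omega $ such that}
\begin{equation}
\hat{A}(\partial \Omega )-h\hat{V}(\Omega )\leq
\hat{A}(\partial \Omega ^{\prime })-h\hat{V}(\Omega ^{\prime })  \label{1.4}
\end{equation}
\emph{for every $C^{1}$ smooth open set $\Omega ^{\prime }$ with
$\Omega \triangle \Omega ^{\prime }\subset \subset U$.}

\medskip

In particular $\Omega $ is a local solution of the isoperimetric problem. For
the standard contact form, Chen, Kao and Lien \cite{CKL} recently showed that
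the global solutions are the Pansu balls.

A topological restriction does appear if we keep the standard contact form and
ask $H$ to be positive. By a handlebody we mean a compact $3$-manifold obtained
from a ball by attaching $1$-handles. It may be embedded in a knotted way.

\medskip

\textbf{Theorem D.} \emph{Let $\Omega _{0}\subset \Hone$ be a bounded domain
with smooth boundary. The following statements are equivalent.}

\emph{(a) $\Omega _{0}$ is isotopic to a domain whose boundary is $C^{1,1}$
smooth and has $p$-mean curvature between two positive constants.}

\emph{(b) The closure of $\Omega _{0}$ is a handlebody.}

\medskip

This is the analogue of the description of mean convex domains in Riemannian
geometry (\cite{LM}, \cite{Sh}). With $C^{2}$ in place of $C^{1,1}$, only balls
and solid tori could satisfy (a).

Let us explain why the index theorem of \cite{CHMY2} is no obstruction. The
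planar projection of a closed Legendrian curve in $\Hone$ encloses zero signed
area, so it has to cross itself. Such a curve cannot lie in a graph over a
planar domain, but it can lie in a surface that is only locally a graph. The
components of our singular sets are bouquets of Legendrian loops, and a bouquet
of $m$ loops has index $1-m$.

Several ingredients come from earlier work. The equal-angle condition along a
singular curve is due to Cheng, Hwang and Yang (Theorem 6.3 in \cite{CHY1}).
Singular half-lines meeting at a point first appear in the examples of
Ritor\'{e} \cite{Ri}. The degenerate parametrization that we use at a vertex is
modeled on Examples 4.2--4.4 of \cite{CHMY2}. The global input is Giroux's
theory of convex surfaces \cite{Gi}, and Lemma 4.1 is an elementary case of the
Legendrian realization principle (see \cite{Ho}).

We do not settle the Alexandrov problem in the $C^{1}$ class, that is, whether
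$\Hone$ with its standard contact form contains a closed embedded $C^{1}$
smooth surface of positive genus with \emph{constant} $p$-mean curvature.
Theorems B and C show that an index count valid for all contact forms cannot
exclude such a surface.

Section 2 contains a criterion for (\ref{1.2}). In Section 3 we solve the
equation $H=h$ around a given Legendrian bouquet. Theorems A, B and C are proved
in Section 4, and Theorem D in Section 5.

\section{The first variation across a singular graph}

Let $\nabla $ be the Tanaka--Webster connection. It preserves $\xi $, $G$ and
$J$, and the divergence of a section of $\xi $ is the trace over $\xi $ of its
covariant derivative. On the nonsingular part of a surface, let $Z=-J\nu $ be
the characteristic vector field. Then $H=G(\nabla _{Z}\nu ,Z)$, which is
equivalent to
\begin{equation}
\nabla _{Z}Z=-H\,JZ  \label{2.1}
\end{equation}
(see Section 2 of \cite{CHMY1}). We call a unit-speed Legendrian curve
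$\gamma $ \emph{straight} if $\nabla _{\dot{\gamma}}\dot{\gamma}=0$. In $\Hone$
the straight curves are the Legendrian line segments.

\medskip

\textbf{Definition 2.1.} A \emph{Legendrian bouquet} with $m$ loops is a point
if $m=0$, and a smooth embedded closed Legendrian curve if $m=1$. If $m\geq 2$,
it is the union of $m$ smooth Legendrian arcs that begin and end at one point
$o$ and are otherwise embedded and disjoint. In that case we require the $k=2m$
outgoing tangent directions at $o$ to divide $\xi _{o}$ into $k$ equal angles.
We call the loops \emph{edges} and $o$ the \emph{vertex}.

\medskip

\textbf{Lemma 2.2.} \emph{Let $\Sigma $ be a closed $C^{1}$ smooth surface whose
singular set $S$ is a finite disjoint union of Legendrian bouquets. Suppose that
$\Sigma \setminus S$ is locally $C^{1,1}$ smooth and that $H=\dv\nu $ is
bounded on it. Suppose also that at each interior point of an edge, with unit
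tangent $\tau $, the field $Z$ has limits $Z_{+}$, $Z_{-}$ from the two sides,
and that}
\begin{equation}
G(Z_{+},\tau )=G(Z_{-},\tau ).  \label{2.2}
\end{equation}
\emph{Then (\ref{1.2}) holds.}

\begin{proof}
Let $\Sigma ^{\prime }\subset \Sigma \setminus S$ be compact with piecewise
$C^{1}$ boundary. If $\Sigma ^{\prime }$ is smooth, the $2$-form
$\iota _{\nu }dV$ computes the $p$-area of
$\Phi _{\varepsilon }(\Sigma ^{\prime })$ up to $O(\varepsilon ^{2})$. So
Cartan's formula gives
\begin{equation}
\frac{d}{d\varepsilon }\Big|_{\varepsilon =0}A(\Phi _{\varepsilon }(\Sigma
^{\prime }))=\int_{\Sigma ^{\prime }}H\,\iota _{X}dV+\int_{\partial \Sigma
^{\prime }}\iota _{X}\iota _{\nu }dV.  \label{2.3}
\end{equation}
Since $H$ is linear in the second derivatives, (\ref{2.3}) extends to the
$C^{1,1}$ case by approximation.

The integrand of $A(\Phi _{\varepsilon }(\Sigma ))$, pulled back to $\Sigma $,
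is uniformly Lipschitz in $\varepsilon $. It is differentiable at
$\varepsilon =0$ outside the null set $S$. Hence the left side of (\ref{1.2})
exists and is the limit of (\ref{2.3}) as $\Sigma ^{\prime }$ exhausts
$\Sigma \setminus S$.

To choose $\Sigma ^{\prime }$, remove discs of radius $\delta $ about the
vertices and the isolated points of $S$, and thin strips about the remaining
parts of the edges. The circles contribute $O(\delta )$ to the boundary
integral. As a strip shrinks, the integrands on its two sides tend boundedly to
\begin{equation*}
dV(JZ_{\pm },X,\tau )=\Theta (X)\,G(Z_{\pm },\tau ).
\end{equation*}
The two sides are traversed in opposite directions, so they cancel by
(\ref{2.2}). Now let $\delta \rightarrow 0$.
\end{proof}

\section{Surfaces with a prescribed singular set}

Let $R$ be a surface and let $\lambda $ be a smooth $1$-form on $R$ such that
$d\lambda $ vanishes nowhere. We orient $R$ by $d\lambda $. In this section
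$M=R\times \R$, the contact form $\Theta $ is a positive multiple of
$dt+\lambda $, and $J$ is arbitrary. Neither $\Theta $ nor $J$ has to be
independent of $t$. The projection $\pi :M\rightarrow R$ identifies each contact
plane with a tangent plane of $R$, and we use this identification freely.

We coorient the graph of a function $u$ by $d(u-t)$. The restriction of this
form to $\xi $ is
\begin{equation*}
\beta =du+\lambda .
\end{equation*}
So the singular points of the graph lie over the zeros of $\beta $.

\medskip

\textbf{Proposition 3.1.} \emph{Let $\Gamma \subset M$ be a Legendrian bouquet
on which $\pi $ is injective, and let $h\in C^{\infty }(M)$. Then there is a
$C^{1}$ smooth function $u$ near $\pi (\Gamma )$ with the following
properties.}

\emph{(a) The singular set of the graph of $u$ is $\Gamma $. The graph satisfies
$H=h$ outside $\Gamma $ and (\ref{2.2}) along the edges.}

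\emph{(b) $\pi (\Gamma )$ has arbitrarily small compact neighborhoods $R_{1}$
with smooth boundary such that $R_{1}\setminus \pi (\Gamma )$ is a disjoint
union of half-open annuli and $\beta $ is positive along the oriented boundary
$\partial R_{1}$.}

\emph{(c) $u$ is $C^{\infty }$ smooth outside $\pi (\Gamma )$.}

\emph{If $h=0$ and, in case $m\geq 2$, the edges are straight near the vertex,
then there is also a $C^{1,1}$ smooth function $u$ satisfying (a) and (b).}

\begin{proof}
We construct the two functions together, and speak of the \emph{smooth case}
and the \emph{$C^{1,1}$ case}.

\textbf{Step 1: initial data.} We define a map
$\sigma \mapsto (p(\sigma ),Z_{0}(\sigma ))$ on a finite union $C$ of circles,
where $p(\sigma )\in \Gamma $ and $Z_{0}(\sigma )\in \xi _{p(\sigma )}$ is a
unit vector. If $m=0$, then $p$ is constant and $Z_{0}$ makes one positive turn
at unit speed.

If $m\geq 1$, choose along each oriented edge an angle
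$\vartheta \in (0,\pi )$ that is smooth in the interior of the edge. The point
$p(\sigma )$ travels around $\Gamma $ in the positive sense, passing once along
each side of each edge. On a given side, $Z_{0}$ is the unit vector that points
to this side and makes the angle $\vartheta $ with the tangent $\tau $. Thus
\begin{equation}
G(Z_{0},\tau )=\cos \vartheta \ \text{ on both sides},\qquad
G(JZ_{0},p^{\prime })=|p^{\prime }|\sin \vartheta .  \label{3.1}
\end{equation}

For $m=1$ we take $\vartheta =\pi /2$. For $m\geq 2$ we have to specify the
angle near both ends of each edge. Let $\rho $ be the arc length from $o$. For
small $\rho $ we require the angle between $Z_{0}$ and the tangent pointing away
from $o$ to be
\begin{equation}
\frac{\pi }{k}-\frac{1}{\log (1/\rho )}\ \text{ in the smooth case},\qquad
\frac{\pi }{k}\ \text{ in the }C^{1,1}\text{ case}.  \label{3.2}
\end{equation}
In each of the $k$ sectors at $o$, the vector $Z_{0}$ then tends to the
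bisecting direction along both bounding edges. So $(p,Z_{0})$ is continuous.

In the smooth case, we parametrize the passage through a sector by
$\rho =e^{-1/|\sigma |}$. Then $p$ is flat at $\sigma =0$. In any smooth
orthonormal frame of $\xi $, the angle of $Z_{0}$ is $\sigma $ plus a constant
plus a flat function. Hence $(p,Z_{0})$ is smooth. We take $p^{\prime }\neq 0$
at all other parameter values. In the $C^{1,1}$ case with $m\geq 1$, we use arc
length, and $(p,Z_{0})$ is piecewise smooth.

\textbf{Step 2: the ruled surface.} For $0\leq s\leq s_{0}$, let
$s\mapsto P(s,\sigma )$ be the Legendrian curve solving
\begin{equation}
\nabla _{Z}Z=-h\,JZ,\qquad Z=\partial _{s}P,  \label{3.3}
\end{equation}
with initial point $p(\sigma )$ and initial velocity $Z_{0}(\sigma )$. We call
these curves \emph{rays}. Put $\Pi =\pi \circ P$ and write
\begin{equation*}
P^{\ast }(dt+\lambda )=v\,d\sigma ,\qquad \Pi ^{\ast }d\lambda =w\,ds\wedge
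d\sigma .
\end{equation*}
The second form is the differential of the first, and $\Gamma $ is Legendrian.
Therefore
\begin{equation}
v(s,\sigma )=\int_{0}^{s}w(s^{\prime },\sigma )\,ds^{\prime }.  \label{3.4}
\end{equation}

Let $a(\sigma )=w(0,\sigma )$. By (\ref{3.1}), $a\geq 0$, with equality only
where $p^{\prime }=0$. At such a parameter value $Z_{0}^{\prime }=JZ_{0}$, so
$\partial _{s}w(0,\sigma )=d\lambda (Z_{0},JZ_{0})>0$. By compactness, if
$s_{0}$ is small there is a constant $K$ with
\begin{equation}
K^{-1}(a+s)\leq w\leq K(a+s),\qquad \text{and hence}\qquad 0<\frac{v}{w}\leq
K^{2}s\ \text{ for }s>0.  \label{3.5}
\end{equation}

\textbf{Step 3: the ruled surface is a graph.} In $[0,s_{0}]\times C$, identify
$(0,\sigma )$ with $(0,\sigma ^{\prime })$ whenever
$p(\sigma )=p(\sigma ^{\prime })$. We claim that on the quotient, $\Pi $ is a
local homeomorphism at every point of $\{s=0\}$.

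At an interior point of an edge we have $a>0$, and the two sides are mapped
diffeomorphically to the two sides of the projected edge. If $m=0$, then
$\Pi =\pi (p)+sZ_{0}(\sigma )+O(s^{2})$ is a system of polar coordinates.

It remains to consider a sector at $o$ when $m\geq 2$. Choose positively
oriented coordinates $(y_{1},y_{2})$ centered at $\pi (o)$ and orthonormal
there, with the $y_{1}$-axis in the bisecting direction. Near the vertex,
$y_{1}$ has positive derivative along the rays. Since $\pi /k<\pi /2$, it also
increases along both bounding edges as we move away from $o$. So for small
$c>0$, the nearby rays that meet the line $\{y_{1}=c\}$ form a closed interval
of parameters $\sigma $. The two extreme rays meet this line at their initial
points, one on each edge. Since $w>0$, the coordinate $y_{2}$ of the
intersection point is strictly increasing in $\sigma $. Thus the rays sweep out
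the sector near the vertex exactly once, and the claim follows.

Moreover $\Pi $ is injective on the compact set $\{s=0\}$ of the quotient. After
decreasing $s_{0}$, it is therefore a homeomorphism onto a neighborhood of
$\pi (\Gamma )$. Define $u=t\circ P\circ \Pi ^{-1}$. Its graph is the image of
$P$, and for $s>0$ we have
\begin{equation}
\beta =v\,d\sigma =\frac{v}{w}\,d\lambda (Z,\cdot ).  \label{3.6}
\end{equation}

\textbf{Step 4: regularity.} In the smooth case, $\Pi $ is a diffeomorphism for
$s>0$, which gives (c). By (\ref{3.5}) and (\ref{3.6}), $du=\beta -\lambda $
extends continuously over $\pi (\Gamma )$, with $\beta =0$ there. As $u$ is
continuous and $\pi (\Gamma )$ is a point or a finite union of smooth arcs, $u$
is $C^{1}$ smooth.

Now consider the $C^{1,1}$ case. If $m=0$, then $v/w$ is $s$ times a smooth
function of the polar coordinates $(s,\sigma )$, so $\beta $ is Lipschitz. If
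$m\geq 1$, then $a>0$ everywhere. The rays issuing from one side of one edge
sweep out a closed \emph{piece}, on which $\Pi $ is a local diffeomorphism up to
the boundary. So $\beta $ is smooth up to the boundary of each piece, and it
vanishes on $\pi (\Gamma )$. It suffices to show that $\beta $ is continuous
across the $k$ rays issuing from $o$.

Near $o$ the edges are straight and the angle is constant, so $Z_{0}$ is
parallel along them. Let a tilde denote the $\nabla $-horizontal lift to the
unit circle bundle of $\xi $. At the vertex of a sector, the two one-sided
tangent vectors of the curve $(p,Z_{0})$ are
\begin{equation*}
\sin \frac{\pi }{k}\,\widetilde{JZ_{0}}\pm \cos \frac{\pi }{k}\,
\widetilde{Z_{0}}.
\end{equation*}
Since $h=0$, the vector $\widetilde{Z_{0}}$ is the generator of the flow
(\ref{3.3}). Hence the two one-sided values of $\partial _{\sigma }P$ differ by
a multiple of $Z$ along the whole ray. They give the same $v$ and the same $w$.
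By (\ref{3.6}), $\beta $ is continuous, and so $u$ is $C^{1,1}$ smooth.

\textbf{Step 5: conclusion.} By (\ref{3.6}), $\beta $ is a positive multiple of
$G(JZ,\cdot )$ for $s>0$. So the singular set is exactly $\Gamma $, and
$\nu =JZ$. Comparing (\ref{3.3}) with (\ref{2.1}) gives $H=h$, and (\ref{3.1})
gives (\ref{2.2}). This proves (a).

For (b), take $R_{1}=\Pi (\{s\leq s_{1}\})$ with $s_{1}$ small. Along its
boundary, $\beta =v\,d\sigma >0$. In the $C^{1,1}$ case the boundary may have
corners. Both tangent vectors at a corner lie in the half-plane
$\{\beta >0\}$, so we can round the corners and keep $\beta $ positive.
\end{proof}

\textbf{Example 3.2.} In $\Hone$, let the edges near $o=0$ be $k$ line segments
in the plane $\{t=0\}$ at equal angles. In the coordinates $(y_{1},y_{2})$ of a
sector, the $C^{1,1}$ smooth solution near $o$ is
\begin{equation*}
u=y_{2}\,s,\qquad s=y_{1}-|y_{2}|\cot \frac{\pi }{k},\qquad
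\nabla u+\vec{F}=(0,2s).
\end{equation*}
The rays are parallel to the bisector. This piecewise quadratic graph is of the
type found in \cite{Ri}.

\section{Closed surfaces: proofs of Theorem A, Theorem B and Theorem C}

We use the following theorem of Giroux (\cite{Gi}; see also Sections 4.6 and 4.8
of \cite{Ge}). \emph{After a $C^{\infty }$ small isotopy, a closed oriented
surface $\Sigma _{0}$ in a contact $3$-manifold is convex. That is, every
neighborhood of $\Sigma _{0}$ contains a neighborhood
$\Sigma _{0}\times \R$ of $\Sigma _{0}=\Sigma _{0}\times \{0\}$ on which
$\Theta $ is a positive multiple of}
\begin{equation}
f\,dt+\beta _{0},  \label{4.1}
\end{equation}
\emph{where $f$ is a smooth function and $\beta _{0}$ a smooth $1$-form on
$\Sigma _{0}$.}

Fix such a neighborhood inside $U$, with $\Sigma _{0}$ cooriented by $-dt$. The
contact condition says that $f\,d\beta _{0}+\beta _{0}\wedge df$ vanishes
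nowhere. In particular $0$ is a regular value of $f$, and $\beta _{0}$ is
nonzero along the curves $\{f=0\}$.

Let $R$ be a component of $\{f\neq 0\}$ and put $\lambda =\beta _{0}/|f|$. If
$f<0$ on $R$, we replace $t$ by $-t$ over $R$. Then $R\times \R$ is as in
Section 3. Since $d\lambda $ is an exact area form, $R$ is the interior of a
compact surface with nonempty boundary. Near this boundary,
\begin{equation}
d\lambda =f^{-2}\big(-d|f|\wedge \beta _{0}+O(|f|)\big).  \label{4.2}
\end{equation}
This has two consequences. Each end of $R$ has infinite area. Also, for small
$\delta >0$, the form $\lambda $ is positive along the oriented boundary of
$R\cap \{|f|\geq \delta \}$.

By a \emph{spine} of $R$ we mean a connected finite graph whose complement is a
disjoint union of open annuli, one for each end of $R$.

\medskip

\textbf{Lemma 4.1.} \emph{There is a Legendrian bouquet
$\Gamma \subset R\times \R$ that $\pi $ maps injectively onto a spine of $R$. If
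it has at least two loops, its edges are straight near the vertex.}

\begin{proof}
The surface $R$ has a spine consisting of $m=1-\chi (R)$ loops through one point
$q$. If $m=0$ we are done. If $m=1$ we take the loop to be smooth. If $m\geq 2$,
we arrange that near $q$ the loops are the projections of $2m$ straight curves
leaving $(q,0)$ at equal angles.

Along the Legendrian lift of a loop $e$ we have $dt=-\lambda $. So the lift
starting at $(q,0)$ closes up exactly when $\int_{e}\lambda =0$. To achieve
this, take a short arc of $e$ away from $q$, and push it as a finger into the
complementary annulus on its left or on its right. The result is again a spine,
and the other loops are untouched. By Stokes' theorem, $\int_{e}\lambda $
changes by the area swept out, with opposite signs for the two sides. This area
varies continuously, and it can be made arbitrarily large because each annulus
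has infinite area. So we can make $\int_{e}\lambda =0$. We do this for one loop
after another.
\end{proof}

\textbf{Lemma 4.2.} \emph{Let $\Gamma $ be as in Lemma 4.1, and let $u$ be one
of the functions of Proposition 3.1. Then there is a compactly supported
function $\bar{u}$ on $R$, equal to $u$ near $\pi (\Gamma )$, such that
$d\bar{u}+\lambda $ vanishes only on $\pi (\Gamma )$. It is $C^{1,1}$ smooth, or
$C^{\infty }$ smooth outside $\pi (\Gamma )$, if $u$ is.}

\begin{proof}
Take $R_{1}$ as in Proposition 3.1 (b), and take $\delta $ so small that
$|f|>\delta $ on $R_{1}$. Each component of $R\setminus \pi (\Gamma )$ contains
one component of $\partial R_{1}$ and one component of $\{|f|=\delta \}$. Both
curves separate its two ends, so they bound a compact annulus.

Choose positively oriented coordinates
$(r,\theta )\in \lbrack 0,1]\times S^{1}$ on this annulus, with $r=0$ on
$\partial R_{1}$. We look for $\bar{u}$ satisfying
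\begin{equation}
\partial _{\theta }\bar{u}+\lambda (\partial _{\theta })>0.  \label{4.3}
\end{equation}
The function $u$ satisfies (\ref{4.3}) near $r=0$, and the zero function
satisfies it near $r=1$.

Let $\Lambda (r)$ be the mean value of $\lambda (\partial _{\theta })$ over
$\{r\}\times S^{1}$. Averaging (\ref{4.3}) for $u$ gives $\Lambda (0)>0$. Since
$d\lambda >0$, the function $\Lambda $ is increasing. So a smooth solution
$u_{1}$ of
\begin{equation*}
\partial _{\theta }u_{1}=\Lambda (r)-\lambda (\partial _{\theta })
\end{equation*}
satisfies (\ref{4.3}) on the whole annulus. Condition (\ref{4.3}) is preserved by
convex combinations whose coefficients depend only on $r$. We may therefore
patch $u$, $u_{1}$ and $0$ by a partition of unity in $r$.
\end{proof}

\begin{proof}[Proof of Theorem A and Theorem B (a)]
Over each component $R$ of $\{f\neq 0\}$ we apply Lemma 4.1, Proposition 3.1 and
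Lemma 4.2. For Theorem A we use the $C^{1,1}$ smooth solution. For Theorem B we
use the solution with property (c), prescribing $h$ where $f>0$ and $-h$ where
$f<0$. The sign compensates for the reversal of $t$.

The graphs agree with $\Sigma _{0}$ near $\{f=0\}$. Together with these curves
they form a graph $\Sigma $ over all of $\Sigma _{0}$, which is embedded and
isotopic to $\Sigma _{0}$ in $U$. There is no singular point over $\{f=0\}$,
because $\beta _{0}\neq 0$ there. So the singular set $S$ is the union of the
bouquets.

Near $S$ the function $H$ has the prescribed value. On the rest of $\Sigma $,
which is compact, nonsingular and at least $C^{1,1}$ smooth, it is bounded.
Lemma 2.2 now gives (\ref{1.2}).
\end{proof}

Under the change $\hat{\Theta}=e^{2\phi }\Theta $ we have
$\hat{G}=e^{2\phi }G$, $d\hat{V}=e^{4\phi }dV$ and $\hat{\nu}=e^{-\phi }\nu $.
Hence
\begin{equation}
\widehat{\dv}\,\hat{\nu}=e^{-4\phi }\dv(e^{3\phi }\nu )
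=e^{-\phi }\big(\dv\nu +3\,\nu (\phi )\big).  \label{4.4}
\end{equation}

\begin{proof}[Proof of Theorem B (b)]
The function $h-H$ is smooth and has compact support in $\Sigma \setminus S$. The
field $\nu $ is transverse to $\Sigma \setminus S$. Near the support of $h-H$,
choose smooth tubular coordinates $(q,\zeta )$ with $\Sigma =\{\zeta =0\}$ and
$\partial _{\zeta }=\nu $ on $\Sigma $. Let $\chi \in C_{0}^{\infty }(\R)$ equal
$1$ near $0$, and put
\begin{equation*}
\phi (q,\zeta )=\tfrac{1}{3}(h-H)(q)\,\zeta \,\chi (\zeta /\delta ).
\end{equation*}
For small $\delta $ this is a smooth function with compact support in
$U\setminus S$, and $|\phi |<\varepsilon $. On $\Sigma \setminus S$ we have
$\phi =0$ and $3\nu (\phi )=h-H$. So $\hat{H}=h$ by (\ref{4.4}). Nothing has
changed near $S$, so Lemma 2.2 applies to the new structure.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Sigma =\partial \Omega $ be given by Theorem B (a) for the constant $h$.
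We construct a calibration near $\Sigma $.

The field $\partial _{t}$ of $\Hone$ is transverse to $\Sigma $ along $S$. So
there is a smooth vector field that points outwards along $\Sigma $ and equals
$\partial _{t}$ or $-\partial _{t}$ near each component of $S$. The images of
$\Sigma $ under its flow foliate a thin neighborhood $U_{0}$ of $\Sigma $. Near
$S$ the leaves are vertical translates of $\Sigma $, and elsewhere they are smooth
and nonsingular. Let $\nu $ be their Legendrian normal. It is smooth outside the
flow lines through $S$.

A small neighborhood $W_{0}$ of $S$ in $\Sigma $ is immersed in the plane by the
projection. Let $W\subset U_{0}$ be the union of its vertical translates. On $W$
the field $\nu $ is the Legendrian lift of a planar unit field on $W_{0}$. By
(\ref{1.2}), this planar field has divergence $h$ in the sense of distributions.

Near $\Sigma \setminus S$ we solve the ordinary differential equation
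\begin{equation*}
3\,\nu (\phi )+\dv\nu =h\,e^{\phi },\qquad \phi |_{\Sigma }=0,
\end{equation*}
along the integral curves of $\nu $. The solution is smooth, and it vanishes near
$W_{0}\setminus S$ because $\dv\nu =h$ there. After shrinking $W_{0}$ and
$U_{0}$, we get a smooth $\phi $ on $U_{0}$ with $|\phi |<\varepsilon $ and
$\phi =0$ on $W$. We cut it off outside a smaller neighborhood
$U\subset \subset U_{0}$ of $\Sigma $. By (\ref{4.4}),
$\widehat{\dv}\,\hat{\nu}=h$ in $U$.

Let $\nu _{\delta }$ be the Legendrian lift of a mollification of the planar
field. Then $|\nu _{\delta }|\leq 1$ and $\dv\nu _{\delta }=h$. Let $\chi $ be a
cutoff function on $W_{0}$, equal to $1$ near $S$ and extended to be constant
along vertical segments. The field
\begin{equation*}
X_{\delta }=\chi \nu _{\delta }+(1-\chi )\hat{\nu}
\end{equation*}
is a smooth section of $\xi $ on $U$, of $\hat{G}$-length at most one. As
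$\delta \rightarrow 0$ it tends to $\hat{\nu}$ on $\Sigma \setminus S$. Since
$\nu $ is smooth on the support of $d\chi $,
\begin{equation*}
\widehat{\dv}\,X_{\delta }=h+d\chi (\nu _{\delta }-\nu )\rightarrow h
\quad \text{uniformly}.
\end{equation*}
For $\Omega ^{\prime }$ as in the statement, the divergence theorem gives
\begin{equation*}
\hat{A}(\partial \Omega ^{\prime })\geq \int_{\partial \Omega ^{\prime
}}\iota _{X_{\delta }}d\hat{V}=\int_{\Sigma }\iota _{X_{\delta }}d\hat{V}
+\int (1_{\Omega ^{\prime }}-1_{\Omega })\,\widehat{\dv}\,X_{\delta }\,d\hat{V}.
\end{equation*}
Letting $\delta \rightarrow 0$, we obtain (\ref{1.4}).
\end{proof}

\section{Domains with positive $p$-mean curvature: proof of Theorem D}

In this section $M=\Hone$. Since straight Legendrian curves are affinely
parametrized lines of $\R^{3}$, formula (\ref{1.1}) becomes
\begin{equation}
|\nabla _{b}\psi |^{3}H=\Hess\psi \,(Y,Y),\qquad Y=J\nabla _{b}\psi ,
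\label{5.1}
\end{equation}
where $\Hess$ is the Euclidean Hessian.

\begin{proof}[Proof that (b) implies (a)]
For a ball we take a Pansu sphere. It is $C^{2}$ smooth, has two singular points,
and has constant $H>0$ (see \cite{RR}). So assume that $\bar{\Omega}_{0}$ has
genus $m\geq 1$. Then it is a regular neighborhood of an embedded bouquet of $m$
circles.

\textbf{Step 1: a $p$-minimal ribbon.} If $m\geq 2$, we move the bouquet so that
near its vertex it consists of $2m$ Legendrian segments at equal angles. Any
embedded arc or circle can be made Legendrian by a $C^{0}$ small isotopy, fixed
near the ends if it is already Legendrian there (Theorem 3.3.1 in \cite{Ge} and
its proof). So we may assume that the bouquet is a Legendrian bouquet $\Gamma $
whose edges are straight near the vertex.

The projection of $\Gamma $ to the plane is locally injective. Thickening it, we
get a surface $R$ immersed in the plane and a lift of $\Gamma $ to $R\times \R$
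on which $\pi $ is injective. The map $R\times \R\rightarrow \Hone$ is an
embedding near this lift. We may therefore work in $R\times \R$, with
$\lambda =xdy-ydx$.

Let $u$ be the $C^{1,1}$ smooth function of Proposition 3.1, and identify
$\beta $ with the vector $\nabla u+\vec{F}$. On each closed piece, $s$ and $Z$
are smooth. By (\ref{3.4}) and (\ref{3.6}),
\begin{equation}
\beta =DN,\qquad N=JZ,\qquad \dv N=0,\qquad D=\frac{2v}{w}=2s+O(s^{2}).
\label{5.2}
\end{equation}

\textbf{Step 2: bending the ribbon.} We would like to add $\pm s^{3}$ to $u$, but
$s$ has a corner along the rays from the vertex. So we set
\begin{equation}
\varphi =s^{3}\Big(1+3\chi (r)\frac{r}{s+r}\Big).  \label{5.3}
\end{equation}
Here $r=|y_{2}|\cot (\pi /k)$ in the notation of Example 3.2, so $r$ is constant
along the rays. The cutoff function $0\leq \chi \leq 1$ equals $1$ near $r=0$,
and is supported where that example describes the surface. On all other rays,
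and when $m=1$, we put $\varphi =s^{3}$.

Near a ray from the vertex, $\varphi =(y_{1}-r)^{3}(1+3r/y_{1})$. The derivative
of this expression in $r$ vanishes at $r=0$, so $\varphi $ is $C^{1}$ smooth. On
each piece,
\begin{equation}
|\nabla ^{j}\varphi |\leq Ks^{3-j}\quad (j=0,1,2),\qquad Z\varphi \geq 3s^{2}.
\label{5.4}
\end{equation}
In particular $\varphi $ is $C^{1,1}$ smooth.

For small $s>0$ we have
\begin{equation}
\frac{\beta \pm \nabla \varphi }{|\beta \pm \nabla \varphi |}
=\frac{N\pm q_{\pm }Z}{\sqrt{1+q_{\pm }^{2}}},\qquad
q_{\pm }=\frac{Z\varphi }{D\pm N\varphi }.  \label{5.5}
\end{equation}
By (\ref{5.2}) and (\ref{5.4}), $q_{\pm }=O(s)$ and $\nabla q_{\pm }=O(1)$, and
the gradient of $q_{\pm }-Z\varphi /(2s)$ is $O(s)$. Since $Z=\partial _{s}$, it
follows that
\begin{equation}
\begin{split}
\pm \dv\frac{\beta \pm \nabla \varphi }{|\beta \pm \nabla \varphi |}
&=\partial _{s}\Big(\frac{\partial _{s}\varphi }{2s}\Big)+O(s) \\
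&=\frac{3}{2}\Big(1+\chi (r)\frac{r^{2}(s+3r)}{(s+r)^{3}}\Big)+O(s).
\end{split}
\label{5.6}
\end{equation}
Fix $\delta >0$ so small that this quantity lies between $1$ and $7$ on
$\{0<\varphi \leq \delta \}$.

\textbf{Step 3: closing up.} The two graphs $t=u\pm (\delta -\varphi )$ meet over
the curve $\{\varphi =\delta \}$. We round off the edge that they form. Let
$b_{1}$ be a smooth even function with $b_{1}(z)=|z|$ for $|z|\geq 1$ and
$b_{1}^{\prime \prime }>0$ on $(-1,1)$. For $0<\eta <\delta /2$ put
\begin{equation*}
b(z)=\eta \,b_{1}(z/\eta ),\qquad \psi =\varphi -\delta +b(t-u),\qquad
\Omega =\{\psi <0\}.
\end{equation*}
With $\mu =b^{\prime }(t-u)\in \lbrack -1,1]$ we have
$\nabla _{b}\psi =\nabla \varphi -\mu \beta $. Its component along $Z$ is
$Z\varphi $, which is positive for $s>0$. At the points of $\partial \Omega $
with $s=0$ we have $|\partial _{t}\psi |=1$. Hence $\partial \Omega $ is a closed
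$C^{1,1}$ smooth surface, and its singular set consists of the two vertical
translates of $\Gamma $ by $\pm \delta $.

Since $\varphi $ increases along the rays, $\bar{\Omega}$ is a thickened ribbon
around $\Gamma $. So it is a regular neighborhood of $\Gamma $, and $\Omega $ is
isotopic to $\Omega _{0}$.

Where $|t-u|\geq \eta $, formula (\ref{5.6}) gives $1\leq H\leq 7$. The rest of
$\partial \Omega $ lies over the compact set
$E=\{\delta /2\leq \varphi \leq \delta \}$, which does not depend on $\eta $.
There (\ref{5.1}) reads
\begin{equation}
|\nabla _{b}\psi |^{3}H=b^{\prime \prime }(t-u)\,(D\,Z\varphi )^{2}+Q_{\mu },
\label{5.7}
\end{equation}
where
\begin{equation*}
Q_{\mu }=\Hess(\varphi -\mu u)(Y_{\mu },Y_{\mu }),\qquad
Y_{\mu }=J(\nabla \varphi -\mu \beta ),
\end{equation*}
and $\mu $ is treated as a constant in the Hessian.

The function $Q_{\mu }$ is a polynomial in $\mu $ with bounded coefficients. By
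(\ref{5.6}) it has a positive lower bound on $E$ for $\mu =\pm 1$. So it has one
for $\mu _{0}\leq |\mu |\leq 1$, where $\mu _{0}<1$ does not depend on $\eta $.
For $|\mu |\leq \mu _{0}$, the first term on the right of (\ref{5.7}) is at least
$c/\eta $, with $c>0$ independent of $\eta $. For small $\eta $ we conclude that
$H$ lies between two positive constants on all of $\partial \Omega $.

Finally, by (\ref{5.5}) the two graphs have, up to coorientation, the same
one-sided limits of the characteristic field as the graph of $u$. So (\ref{2.2})
holds, and Lemma 2.2 completes the proof.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
We use Morse theory, as in the Riemannian case \cite{Sh}. Let $\Omega $ be a
domain as in (a). Let $B\subset \partial \Omega $ be the compact set of points
whose tangent plane contains $\partial _{t}$. These points are nonsingular.
Extend $Z$ to a continuous vector field near $B$.

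Cover $\partial \Omega $ by finitely many open sets in which it is a graph. Let
$\psi _{j}$ be the signed height over the $j$th graph, positive outside
$\Omega $. The Hessian of $\psi _{j}$ is bounded, and it is constant in the
direction of the height. By (\ref{5.1}), $\Hess\psi _{j}(Z,Z)$ therefore has a
positive lower bound almost everywhere near $B$, locally in the domain of
$\psi _{j}$.

Patch these functions to a defining function $\psi =\sum \chi _{j}\psi _{j}$ by a
partition of unity. The terms of $\Hess\psi (Z,Z)$ that contain derivatives of
$\chi _{j}$ are continuous, and they vanish on $\partial \Omega $. So
$\Hess\psi (Z,Z)\geq c>0$ almost everywhere near $B$.

Let $\psi _{\delta }$ be a mollification of $\psi $. It converges to $\psi $ in
$C^{1}$, its Hessian is uniformly bounded, and
$\Hess\psi _{\delta }(Z,Z)\geq c/2$ near $B$ for small $\delta $. So
$\psi _{\delta }$ defines a smooth domain $\Omega _{\delta }$ isotopic to
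$\Omega $. At every point of $\partial \Omega _{\delta }$ whose tangent plane is
close enough to vertical, some tangent vector near $Z$ is a positive direction
of $\Hess\psi _{\delta }$.

Choose a linear function $\ell $ close to $x$ whose restriction to
$\partial \Omega _{\delta }$ is a Morse function. It has no critical point in
the interior. So $\bar{\Omega}_{\delta }$ has a handle decomposition with one
handle for each critical point of $\ell |_{\partial \Omega _{\delta }}$ at which
$\nabla \ell $ points inwards, and the index of the handle is the Morse index.
At such a point the tangent plane is nearly vertical, and the Hessian of
$\ell |_{\partial \Omega _{\delta }}$ is a positive multiple of the restriction
of $\Hess\psi _{\delta }$. It has a positive direction, so the index is $0$ or
$1$. Thus the connected manifold $\bar{\Omega}_{\delta }$ is a handlebody, and so
is $\bar{\Omega}_{0}$.
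\end{proof}

\end{document}
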